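\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Automatic equivalence of regular sets]{Automatic equivalence of regular sets and definable bijections in B\"uchi arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the regular sets of finite or infinite words up to bijections recognized by synchronous finite automata. For finite words the complete invariant is the growth function up to a bounded translation of its argument. For uncountable sets of infinite words it is a step function relating the growth of prefixes to the entropy of tails. It follows that the Cantor--Schr\"oder--Bernstein theorem holds for automatic maps, and that the existence of an automatic injection or bijection is decidable. In particular we obtain the classification of the definable sets of B\"uchi arithmetic up to definable bijection.
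\end{abstract}

\maketitle

\section{\bf Introduction}

Let $K\subset A^\omega$ and $L\subset A'^\omega$ be \emph{regular} sets of infinite words, that is, sets recognized by B\"uchi automata. A map $f:K\to L$ is called \emph{automatic} if its graph is a regular subset of $(A\times A')^\omega$. We write $K\preceq L$ if there is an automatic injection of $K$ into $L$. If there is an automatic bijection, we call the sets \emph{automatically equivalent} and write $K\simeq L$. Languages of finite words are included by identifying a word $u$ with $u\diamond^\omega$, where $\diamond$ is a padding letter.

Automatic maps are the basic maps in the theory of automatic structures \cite{KN}. When integers are written in base $k$, they are exactly the maps definable in B\"uchi arithmetic $(\mathbb N,+,V_k)$, where $V_k(x)$ is the largest power of $k$ dividing $x$ \cite{BHMV}. So the description of $\simeq$ is a case of the general problem of classifying the definable sets of a structure up to definable bijection (see \cite{KS}). That problem has been solved for real closed fields \cite{vdD}, for $p$-adic fields \cite{Cl} and for Presburger groups \cite{CH}.

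For regular languages of finite words, two neighboring problems have known answers. Maurer and Nivat \cite{MN} classified them up to rational bijection. The two tapes then move independently, and all languages of exponential growth become equivalent. B\'eal, Lombardy and Sakarovitch \cite{BLS1,BLS2} proved that there is a \emph{length-preserving} automatic bijection between two regular languages if and only if they have the same number of words of each length. General automatic bijections lie between these two notions. To our knowledge they have not been classified, for finite or for infinite words, although we have not seen the question singled out in print. We settle both cases here.

For a language $U$ of finite words, let $b_U(n)$ be the number of words in $U$ of length at most $n$.

\begin{theorem}\label{th1}
Let $U,V$ be regular languages of finite words. Then $U\preceq V$ if and only if there is an integer $c\ge0$ such that
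\begin{equation}\label{eq1.1}
b_U(n)\le b_V(n+c)\qquad\text{for all } n\ge 0,
\end{equation}
and $U\simeq V$ if and only if such an inequality holds in both directions.
\end{theorem}

Every countable regular set is equivalent to a language of finite words. For uncountable sets one growth rate is not enough, and we use the following invariant. Given $L\subset A^\omega$ and a nonempty set of blocks $B\subset A^\ell$, $\ell\ge1$, put
$$
D_L(B,n)=\#\{u\in A^n:\ uB^\omega\subset L\}.
$$
For a real number $\lambda>1$ and an integer $j\ge0$, let
\begin{equation}\label{eq1.2}
h_L(\lambda,j)=\sup\Big\{(\#B)^{1/\ell}:\ \limsup_{n\to\infty}\frac{D_L(B,n)}{n^j\lambda^n}>0\Big\},
\end{equation}
where the supremum is over all $\ell$ and $B$, and $\sup\emptyset=0$. We call $h_L$ the \emph{profile} of $L$. It measures how much freedom remains in the tail when about $n^j\lambda^n$ prefixes must be allowed. We will see that it is a step function with finitely many steps, which can be read from an automaton.

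\begin{theorem}\label{th2}
Let $K,L$ be regular sets with $L$ uncountable. Then $K\preceq L$ if and only if $h_K\le h_L$, and $K\simeq L$ if and only if $h_K=h_L$.
\end{theorem}

\begin{theorem}\label{th3}
Let $K,L$ be regular sets of finite or infinite words.

(i) If $K\preceq L$ and $L\preceq K$, then $K\simeq L$.

(ii) Given automata for $K$ and $L$, one can decide whether $K\preceq L$ and whether $K\simeq L$, and construct the map when it exists.
\end{theorem}

The usual proof of the Cantor--Schr\"oder--Bernstein theorem does not give (i). It follows the orbits of an injection, and the orbit relation of an automatic map need not be regular. We prove instead that a set absorbs the sets with smaller invariants. For finite words we use the theorems of Soittola \cite{So} and of B\'eal--Lombardy--Sakarovitch to rearrange a language so that it contains a copy of Hilbert's hotel. For infinite words we combine this with block codes and with the construction in Parry's finite equivalence theorem \cite{Pa}. Embedding theorems lead to isomorphism in a similar way in Hochman's work on Borel dynamics \cite{Ho}. Counting words with a common tail, as in \eqref{eq1.2}, was used to obstruct automatic maps in \cite{AGKP}.

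Section 2 collects the facts we need on automatic maps and growth. In Section 3 we compute the profile, state two rearrangement theorems, and deduce Theorems \ref{th1}--\ref{th3} from them. The rearrangement theorems are proved in Section 4. Section 5 contains examples, and Section 6 some questions.

\section{\bf Preliminaries}

We use the standard theory of automata on infinite words \cite{PP}. A relation that is first-order definable from regular relations is effectively regular, and emptiness is decidable. In particular, images, compositions and inverses of automatic maps are regular. We write $K+L$ for the disjoint union, obtained by making the alphabets disjoint, and $mK$ for the sum of $m$ copies of $K$. A \emph{letter map} is a map on words induced by a map of alphabets. The symbol $t$ always denotes a new letter.

\begin{Lem}\label{lem2.1}
(i) If $K\preceq L$ and $K+K'\simeq K$, then $L+K'\simeq L$.

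(ii) If $f:K\to L$ is automatic and at most $m$-to-one, then $f(K)\preceq K\preceq mL$.

(iii) If $f:U\to V$ is an automatic injection between languages of finite words, then $|f(u)|-|u|$ is bounded. If moreover $g$ is an automatic map on a set $X$ of infinite words whose alphabet is disjoint from that of $U$, then $ux\mapsto f(u)g(x)$ is automatic on $UX$.
\end{Lem}

\begin{proof}
(i) Let $R$ be the complement in $L$ of the image of $K$. Then $L+K'\simeq R+K+K'\simeq R+K\simeq L$.

(ii) The lexicographic order is regular. Send a point of $f(K)$ to its least preimage. Send $x\in K$ to $f(x)$ in the $i$-th copy of $L$, where $i$ is the rank of $x$ in its fiber.

(iii) If $|f(u)|-|u|$ exceeded the number of states of an automaton for the graph, pumping would give a second image of $u$. The same applies to $f^{-1}$. For the last assertion, an automaton guesses where $f(u)$ ends and checks the pair $(u,f(u))$. It then checks $(x,g(x))$, using a bounded buffer to compensate for the offset.
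\end{proof}

Let $a_U(n)$ be the number of words of length $n$ in $U$. When discussing these \emph{counting sequences} we assume $a_U(0)=0$, which is harmless since $U\simeq tU$. We need two known results.

\begin{theorem}\label{th2.2}
(i) {\rm(Berstel, Soittola \cite{So}; see \cite[Chapter 8]{BR})} A sequence $a$ of nonnegative integers with $a(0)=0$ is the counting sequence of a regular language if and only if $\sum a(n)z^n$ is rational and there is $p\ge1$ such that, for each $0\le r<p$, either $a(pn+r)$ is eventually zero or
\begin{equation}\label{eq2.1}
a(pn+r)=Q_r(n)\mu_r^n+O(\nu_r^n)
\end{equation}
with a nonzero polynomial $Q_r$ and $0\le\nu_r<\mu_r$.

(ii) {\rm(B\'eal, Lombardy, Sakarovitch \cite{BLS1,BLS2})} If $U,V$ are regular and $a_U=a_V$, then there is a length-preserving automatic bijection from $U$ onto $V$.
\end{theorem}

Apply (i) to $a_U$. Since the terms are integers, each $\mu_r\ge1$. We define the \emph{growth type} $\gamma(U)$ as follows.

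If $\lambda=\max_r\mu_r^{1/p}>1$, let $j$ be the largest degree of a $Q_r$ with $\mu_r=\lambda^p$. Then $b_U(n)\asymp n^j\lambda^n$, and we say that $U$ has the \emph{exponential type} $(\lambda,j)$.

Otherwise every $\mu_r$ equals $1$. A sufficiently high finite difference of $a_U(pn+r)$ is then an integer sequence tending to $0$, so it vanishes eventually. Hence $a_U$ and $b_U$ are \emph{eventually quasi-polynomial}: for large $n$ they agree with a polynomial on each residue class of some modulus. Moreover $b_U(n)=\kappa n^d+O(n^{d-1})$ with $\kappa$ rational, and $\kappa>0$ unless $U=\emptyset$. We say that $U$ has the \emph{polynomial type} $[d,\kappa]$. A finite language has type $[0,\#U]$.

Order each of the two families of types lexicographically, and put the polynomial types below the exponential ones. This is a total order.

\begin{Lem}\label{lem2.3}
Condition \eqref{eq1.1} holds for some $c$ if and only if $\gamma(U)\le\gamma(V)$. It holds whenever $U\preceq V$.
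\end{Lem}

\begin{proof}
The first assertion is immediate from the asymptotics, except when both types equal $[d,\kappa]$ with $d\ge1$. In that case $b_U(n)\le\kappa n^d+C(n+1)^{d-1}$ and
$$
b_V(n+c)\ge\kappa(n+c)^d-C(n+c)^{d-1}\ge\kappa n^d+(\kappa c-C)(n+c)^{d-1}
$$
for a constant $C$, so any large $c$ works. The second assertion follows from Lemma \ref{lem2.1}(iii).
\end{proof}

By a \emph{graph} we mean a finite strongly connected directed graph $S$ with at least one edge; loops and multiple edges are allowed. Let $\beta(S)\ge1$ be the spectral radius of its adjacency matrix. It equals $1$ exactly when $S$ is a cycle. For a vertex $q$, let
\begin{itemize}
\item $X(S,q)$ be the set of infinite paths starting at $q$;
\item $X^\circ(S,q)$ be the set of those which use every edge infinitely often;
\item $\Lambda(S,q)$ be the set of closed paths at $q$, including the empty one.
\end{itemize}
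These are regular sets over the alphabet of edges. Fix a closed path $w$ at $q$ that uses every edge. For a multiple $\ell$ of $|w|$, let $B_\ell(S,q)$ be the set of closed paths at $q$ of length $\ell$ that begin with $w$. Then
\begin{equation}\label{eq2.2}
\Lambda(S,q)\,B_\ell(S,q)^\omega\subset X^\circ(S,q),\qquad \#B_\ell(S,q)\asymp\beta(S)^\ell .
\end{equation}
The estimate comes from the Perron--Frobenius theorem \cite[Chapter 4]{LM}. The same theorem shows that $S$ has $O(\beta(S)^n)$ paths of length $n$, and that a proper strongly connected subgraph has strictly smaller spectral radius.

\section{\bf Automatic equivalence and the main theorems}

\begin{Def}
A \emph{piece} is a set $P=UX^\circ(S,q)$, where $U$ is a nonempty regular language of finite words over an alphabet disjoint from the edges of $S$. We put $\beta(P)=\beta(S)$. We put $\gamma(P)=\gamma(U)$ if $\beta(P)=1$, and $\gamma(P)=\gamma(U\Lambda(S,q))$ if $\beta(P)>1$.
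\end{Def}

If $\beta(P)=1$, then $X^\circ(S,q)$ is a single point and $P\simeq U$. If $\beta=\beta(P)>1$, then $P$ is uncountable. In this case $b_{U\Lambda(S,q)}(n)\asymp\sum_{i\le n}a_U(i)\beta^{n-i}$, which gives
\begin{equation}\label{eq3.1}
\gamma(P)=\begin{cases}
(\beta,0)&\text{if }\gamma(U)<(\beta,0),\\
(\beta,j+1)&\text{if }\gamma(U)=(\beta,j),\\
(\lambda,j)&\text{if }\gamma(U)=(\lambda,j)\text{ with }\lambda>\beta .
\end{cases}
\end{equation}

A \emph{decomposition} of $L$ is a letter map that takes a finite sum of pieces $P_1+\dots+P_m$ bijectively onto $L$.

\begin{Prop}\label{prop3.2}
Every regular set has a decomposition, which can be computed from an automaton. In particular, a countable regular set is effectively equivalent to a regular language of finite words.
\end{Prop}

\begin{proof}
By McNaughton's theorem, $L$ is recognized by a deterministic Muller automaton. The labelling takes the accepting runs bijectively onto $L$. The transitions that a run uses infinitely often form a graph $S$, and acceptance depends only on $S$. Cut the run after its last transition outside $S$, or at the beginning if there is none, and let $q$ be the state at the cut.

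For a given pair $(S,q)$, the first part ranges over the finite runs from the initial state to $q$ that are empty or end with a transition outside $S$. This is a regular language, which we write in a new copy of the alphabet. The second part ranges independently over $X^\circ(S,q)$. The accepting pairs $(S,q)$ that occur give the required pieces.
\end{proof}

\begin{Prop}\label{prop3.3}
For any decomposition $\pi:P_1+\dots+P_m\to L$ and any pair $\gamma=(\lambda,j)$ with $\lambda>1$,
\begin{equation}\label{eq3.2}
h_L(\gamma)=\max\{\beta(P_i):\ \gamma(P_i)\ge\gamma\},
\end{equation}
where $\max\emptyset=0$.
\end{Prop}

\begin{proof}
Write $P_i=U_iX^\circ(S_i,q_i)$ and $W_i=U_i\Lambda(S_i,q_i)$. We first note that
\begin{equation}\label{eq3.3}
\gamma(W_i)\ge\gamma\iff\gamma(P_i)\ge\gamma .
\end{equation}
If $\beta(P_i)>1$ this holds by definition. If $\beta(P_i)=1$, then $b_{U_i}(n)\le b_{W_i}(n)\le\sum_{k\le n}b_{U_i}(k)$, so the types of $U_i$ and $W_i$ are equal or both polynomial.

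Suppose $\gamma(P_i)\ge\gamma$, and let $B=B_\ell(S_i,q_i)$. By \eqref{eq2.2}, $W_iB^\omega\subset P_i$. Since $\pi$ is injective on $P_i$, it is injective on $B$ and on the words of $W_i$ of any fixed length. Thus $\#\pi(B)=\#B$ and $D_L(\pi(B),n)\ge a_{W_i}(n)$. By \eqref{eq3.3}, $a_{W_i}(n)$ is not $o(n^j\lambda^n)$. Letting $\ell\to\infty$, we get $h_L(\gamma)\ge\beta(P_i)$.

Conversely, let $B\subset A^\ell$ be nonempty, and suppose that $\alpha=(\#B)^{1/\ell}$ exceeds the right side of \eqref{eq3.2}. Choose $y\in B^\omega$ at random, with independent uniformly distributed blocks. The probability that $k$ given consecutive blocks of $y$ form the image of a path in $S_i$ is $O((\beta(S_i)/\alpha)^{k\ell})$. Hence, almost surely, no tail of $y$ is the image of an infinite path in a graph $S_i$ with $\beta(S_i)<\alpha$. Fix such a $y$.

Let $u\in A^n$ satisfy $uB^\omega\subset L$. Then $uy\in\pi(P_i)$ for some $i$. The choice of $y$ forces $\beta(P_i)\ge\alpha$, and therefore $\gamma(P_i)<\gamma$. There is a constant $c$ such that every prefix of a point of $P_i$ can be completed to a word of $W_i$ by adding at most $c$ letters. So $P_i$ has at most $b_{W_i}(n+c)$ prefixes of length $n$. By \eqref{eq3.3},
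$$
D_L(B,n)\le\sum_{\gamma(P_i)<\gamma}b_{W_i}(n+c)=o(n^j\lambda^n).
$$
Thus $B$ does not contribute to the supremum in \eqref{eq1.2}.
\end{proof}

\begin{Cor}\label{cor3.4}
If $K\preceq L$, then $h_K\le h_L$. Moreover $h_{K+L}=\max(h_K,h_L)$ for all regular $K,L$.
\end{Cor}

\begin{proof}
Let $f:K\to L$ be an automatic injection. Its graph is regular, so it has a decomposition. Both coordinate projections are letter maps that are injective on the graph. They give decompositions of $K$ and of $f(K)$ with the same pieces, so $h_K=h_{f(K)}$. Finally $h_{f(K)}\le h_L$ by \eqref{eq1.2}. The second assertion is clear from \eqref{eq3.2}.
\end{proof}

The converse implications rest on the next two theorems, which we prove in Section 4.

\begin{theorem}\label{th3.5}
Let $U,V$ be regular languages of finite words.

(i) If $U$ and $V$ have the same polynomial type, then $U\simeq V$.

(ii) If $\gamma(V)$ is exponential and $\gamma(U)\le\gamma(V)$, then $U+V\simeq V$.
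\end{theorem}

\begin{theorem}\label{th3.6}
Let $P,P'$ be pieces with $\beta(P')>1$. If $\beta(P)\le\beta(P')$ and $\gamma(P)\le\gamma(P')$, then $P+P'\simeq P'$.
\end{theorem}

The following proof uses Theorem \ref{th3.5} but not Theorem \ref{th3.6}.

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Necessity is Lemma \ref{lem2.3}. Suppose $\gamma(U)\le\gamma(V)$. If $\gamma(V)$ is exponential, then $U\preceq U+V\simeq V$. If in addition the types are equal, then $U\simeq U+V\simeq V$.

Now let $\gamma(V)=[d,\kappa]$ and $\gamma(U)=[d',\kappa']$. Equal types are covered by Theorem \ref{th3.5}(i). If $\gamma(U)<\gamma(V)$, it suffices to find a regular $W$ with $\gamma(U+W)=\gamma(V)$, for then $U\preceq U+W\simeq V$. If $d'<d$, take $W=V$. If $d'=d=0$, take $\kappa-\kappa'$ words. If $d'=d\ge1$, Theorem \ref{th2.2}(i) gives $W$ with $b_W(n)=\lfloor(\kappa-\kappa')n^d\rfloor$, since this sequence is nondecreasing and quasi-polynomial.
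\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Necessity is Corollary \ref{cor3.4}. Assume $h_K\le h_L$, and decompose both sets. We claim that for every piece $P$ of $K$ there is a piece $P'$ of $L$ with $P+P'\simeq P'$.

If $\gamma(P)$ is polynomial, then $\beta(P)=1$, and Theorem \ref{th3.6} applies with any uncountable piece $P'$ of $L$. If $\gamma(P)$ is exponential, then $h_L(\gamma(P))\ge h_K(\gamma(P))\ge\beta(P)$. By \eqref{eq3.2}, $L$ has a piece $P'$ with $\gamma(P')\ge\gamma(P)$ and $\beta(P')\ge\beta(P)$. We apply Theorem \ref{th3.6} if $\beta(P')>1$, and Theorem \ref{th3.5}(ii) if $\beta(P')=1$. This proves the claim.

Absorbing the pieces of $K$ one at a time, we obtain $K+L\simeq L$, so $K\preceq L$. If $h_K=h_L$, then $h_K$ takes a value greater than $1$, so $K$ is uncountable too. By symmetry $K\simeq K+L\simeq L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
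In (i) the two sets are both countable or both uncountable. Apply Proposition \ref{prop3.2} and Theorem \ref{th1} in the first case, and Theorem \ref{th2} in the second.

For (ii), the generating function of a regular language is a computable rational function. The growth type is read from its poles and their principal parts, by computation with algebraic numbers. Hence we can compute the pairs $(\gamma(P_i),\beta(P_i))$ of a decomposition, decide countability, and compare profiles by \eqref{eq3.2}. If $L$ is uncountable we use Theorem \ref{th2}, and if both sets are countable we use Theorem \ref{th1}. In the remaining case there is no injection. When a map exists, we find it by enumerating automata, since it is decidable whether a given automaton recognizes an injection or a bijection from $K$ to $L$.
\end{proof}

We can now list the classes. Let $\mathcal P$ be the set of the numbers $\beta(S)$. By \cite{Li}, these are the numbers $\beta\ge1$ some power of which is a Perron number.

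\begin{Cor}\label{cor3.7}
The equivalence classes of uncountable regular sets correspond bijectively to the finite lists $(\gamma_1,\beta_1),\dots,(\gamma_m,\beta_m)$, $m\ge1$, with $\gamma_i=(\lambda_i,j_i)$ and $\lambda_i,\beta_i\in\mathcal P$, such that
$$
\beta_1>\dots>\beta_m\ge1,\qquad \beta_1>1,\qquad (\beta_1,0)\le\gamma_1<\dots<\gamma_m .
$$
\end{Cor}

\begin{proof}
Consider the pairs $(\gamma(P),\beta(P))$ of the pieces of exponential type. By \eqref{eq3.2}, the profile determines and is determined by those pairs that are maximal in the product order. They satisfy the stated inequalities by \eqref{eq3.1}. Each $\lambda_i$ lies in $\mathcal P$, because the growth rate of a regular language is the spectral radius of a component of its trim deterministic automaton.

Conversely, if $\beta(S)=\lambda>1$, the concatenation of $j+1$ disjoint copies of $\Lambda(S,q)$ has type $(\lambda,j)$. By \eqref{eq3.1}, each pair in such a list therefore comes from a piece, and we take the sum of these pieces.
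\end{proof}

For $E\subset\mathbb N^d$, let $N_E(x)=\#(E\cap[0,x)^d)$.

\begin{Cor}\label{cor3.8}
Let $k\ge2$, and let $E\subset\mathbb N^d$ and $E'\subset\mathbb N^{d'}$ be definable in $(\mathbb N,+,V_k)$. There is a definable injection $E\to E'$ if and only if $N_E(x)\le N_{E'}(Cx)$ for some $C$ and all $x\ge1$. There is a definable bijection if and only if this holds in both directions. In particular, of any two definable sets, one injects definably into the other.
\end{Cor}

\begin{proof}
Write tuples in base $k$ with the least significant digits first, and without trailing zero columns. By the B\"uchi--Bruy\`ere theorem \cite{BHMV}, definable sets and maps correspond to regular languages and automatic maps. If $U$ is the language of $E$, then $b_U(n)=N_E(k^n)$. Now apply Theorem \ref{th1} and Lemma \ref{lem2.3}.
\end{proof}

\section{\bf Rearrangements and proofs of the main theorems}

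We begin with finite words. Theorem \ref{th2.2}(ii) allows us to rearrange the words of each length. So it is enough to split a counting sequence into counting sequences of regular languages, and to translate the summands.

\begin{proof}[\bf Proof of Theorem \ref{th3.5}]
(i) By Lemma \ref{lem2.3}, after prefixing a fixed power of $t$ to the words of $V$, we may assume that $b_V(n)\le b_U(n)\le b_V(n+c)$ for all $n$. List $U=\{u_1,u_2,\dots\}$ and $V=\{v_1,v_2,\dots\}$ in order of length. Then $0\le|v_i|-|u_i|\le c$ for all $i$. For $0\le k\le c$ and $n\ge1$, the number of $i$ with $|u_i|=n$ and $|v_i|=n+k$ is
$$
e_k(n)=\Big(\min\{b_U(n),b_V(n+k)\}-\max\{b_U(n-1),b_V(n+k-1)\}\Big)^+ .
$$
A polynomial eventually has constant sign, so maxima and minima of eventually quasi-polynomial sequences are eventually quasi-polynomial. By Theorem \ref{th2.2}(i), $e_k$ is the counting sequence of a regular language $E_k$. The languages $\sum_kE_k$ and $\sum_kt^kE_k$ have the counting sequences of $U$ and $V$ respectively. By Theorem \ref{th2.2}(ii),
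$$
U\simeq{\sum}_kE_k\simeq{\sum}_kt^kE_k\simeq V .
$$

(ii) Let $\gamma(V)=(\lambda,j)$. By \eqref{eq2.1} there are $p$, $r$ and $\varepsilon>0$ such that $a_V(n)\ge\varepsilon n^j\lambda^n$ for all large $n\equiv r\pmod p$. By appending fewer than $p$ new letters to each word, we may assume that all words of $U$ have length congruent to $r$. We have $a_U(n)\le Cn^j\lambda^n$ for a constant $C$. For a multiple $c$ of $p$, put
$$
H=\{ut^{ci}:\ u\in U,\ i\ge1\}.
$$
Then $a_H(n)=0$ unless $n>c$ and $n\equiv r\pmod p$, and
$$
a_H(n)=\sum_{i\ge1}a_U(n-ci)\le\frac{C}{\lambda^c-1}\,n^j\lambda^n .
$$
Choose $c$ so large that $a_H(n)\le a_V(n)/2$ for every $n$.

We check that $a_V-a_H$ satisfies the condition of Theorem \ref{th2.2}(i). Take a multiple $p'$ of $p$ for which that condition holds for both $a_V$ and $a_H$, and consider a residue class modulo $p'$. If it is not contained in $r+p\mathbb Z$, then $a_H$ vanishes on it. Otherwise $a_V$ has the form \eqref{eq2.1} on it with dominant root $\lambda^{p'}$, while $a_H$ is eventually zero or has that form with dominant root at most $\lambda^{p'}$. The dominant terms cannot cancel, because $a_V-a_H\ge a_V/2$.

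Hence $a_V-a_H$ is the counting sequence of a regular language $R$, and $V\simeq H+R$ by Theorem \ref{th2.2}(ii). Finally $H$ is the disjoint union of $Ut^c$ and $Ht^c$. So $H\simeq U+H$, and $V\simeq U+V$.
\end{proof}

Theorem \ref{th1} is now available. We use it in three lemmas on infinite words. The first shows that an uncountable piece can be doubled.

\begin{Lem}\label{lem4.1}
If $P$ is a piece with $\beta(P)>1$, then $P+P\simeq P$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem2.1}(iii) it suffices to treat $Y=X^\circ(S,q)$. Since $S$ is not a cycle, some vertex $v$ has two outgoing edges $e\ne e'$. Cut each path of $Y$ at the first time when it has used $e$ and is at $q$. The initial parts form a regular language, and the remainder ranges over $Y$. Writing the initial parts in a new alphabet, we get a regular language $W$ with $WY\simeq Y$.

A shortest path from $q$ to $v$ avoids $e$, and so does a simple cycle through $e'$. We may go round this cycle any number of times before using $e$, so $W$ is infinite. Adding one word to $W$ does not change its type, so $W\simeq W+\{t\}$ by Theorem \ref{th1}. Therefore $Y\simeq WY\simeq WY+tY\simeq Y+Y$.
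\end{proof}

\begin{Lem}\label{lem4.2}
Let $Y'=X^\circ(S',q')$ with $\beta'=\beta(S')>1$, and let $P'=U'Y'$ be a piece. Let $U$ be a regular language of finite words over a new alphabet.

(i) If $\beta(S)<\beta'$ and $\gamma(U)\le\gamma(P')$, then $UX(S,q)\preceq P'$.

(ii) If $\gamma(U)<(\beta',0)$, then $UY'\preceq Y'$.
\end{Lem}

\begin{proof}
For large $\ell$, fix one block $z\in B_\ell(S',q')$ to serve as a marker, and let $B=B_\ell(S',q')\setminus\{z\}$. By \eqref{eq2.2}, $\#B\asymp\beta'^{\,\ell}$.

(i) Choose $\ell$ so that $\#B$ is at least the number of paths of length $\ell$ in $S$. Coding block by block gives an automatic injection $g:X(S,q)\to B^\omega$. Let $\Lambda$ consist of the paths in $\Lambda(S',q')$ whose length is divisible by $\ell$. Since $b_\Lambda(n)\asymp\beta'^{\,n}$, the language $U'\Lambda$ has type $\gamma(P')$. By Theorem \ref{th1} there is an automatic injection $f:U\to U'\Lambda$. Consider the map
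$$
ux\ \longmapsto\ f(u)\,z\,g(x).
$$
It is automatic by Lemma \ref{lem2.1}(iii), and it takes values in $P'$ by \eqref{eq2.2}. Given the image, remove its prefix in $U'$ and cut the rest into blocks of length $\ell$. The displayed $z$ is the last block equal to $z$. This determines $f(u)$ and $g(x)$, so the map is injective.

(ii) The language $B^*$ has type $((\#B)^{1/\ell},0)$, which exceeds $\gamma(U)$ for large $\ell$. Take an automatic injection $f:U\to B^*$, and send $uy$ to $f(u)zy\in Y'$. This time the displayed $z$ is the first block equal to $z$, so again the map is injective.
\end{proof}

Block coding is not available when the spectral radii are equal. We use instead the rearrangement of edges from the proof of Parry's theorem (\cite{Pa}, \cite[Section 8.3]{LM}). The intertwining matrix in it is due to Furstenberg.

\begin{Lem}\label{lem4.3}
If $\beta(S)=\beta(S')>1$, then $X(S,q)\preceq X^\circ(S',q')$.
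\end{Lem}

\begin{proof}
Let $M,M'$ be the adjacency matrices of $S,S'$, and let $\beta$ be their spectral radius. The equation $FM=M'F$ has a positive real solution, namely the product of a right Perron vector of $M'$ and a left Perron vector of $M$. The rational solutions are dense among the real ones, so there is a solution $F$ with positive integer entries.

Draw $F_{v'v}$ arrows, called \emph{bridges}, from each vertex $v'$ of $S'$ to each vertex $v$ of $S$. Let $m$ be the total number of bridges. The equation $FM=M'F$ gives a bijection, preserving initial and terminal vertices,
$$
\Theta:(\varphi,e)\longmapsto(e',\varphi').
$$
Here $(\varphi,e)$ is a bridge followed by an edge of $S$, and $(e',\varphi')$ is an edge of $S'$ followed by a bridge.

Fix a bridge $\varphi_0$ from $q'$ to $q$. For $e_1e_2\cdots\in X(S,q)$ define $(e_n',\varphi_n)=\Theta(\varphi_{n-1},e_n)$ recursively. Then $e_1e_2\cdots\mapsto e_1'e_2'\cdots$ is an automatic map into $X(S',q')$. By applying $\Theta^{-1}$ repeatedly, we recover $e_1\cdots e_n$ from $e_1'\cdots e_n'$ and $\varphi_n$. So the preimages of a point have at most $m$ prefixes of each length, and the map is at most $m$-to-one. By Lemma \ref{lem2.1}(ii),
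\begin{equation}\label{eq4.1}
X(S,q)\preceq mX(S',q').
\end{equation}

Put $Y'=X^\circ(S',q')$; this is a piece of type $(\beta,0)$. Partition $X(S',q')$ according to the set of edges used infinitely often, as in Proposition \ref{prop3.2}. We obtain $Y'$ and finitely many pieces $U_iX^\circ(S_i,q_i)$, where $S_i$ is a proper subgraph of $S'$ and $U_i$ is a copy of a set of paths of $S'$. Thus $\beta(S_i)<\beta$ and $\gamma(U_i)\le(\beta,0)$. By Lemma \ref{lem4.2}(i), each of these pieces injects into $Y'$. Together with \eqref{eq4.1}, this gives $X(S,q)\preceq m'Y'$ for some $m'$. Finally $m'Y'\simeq Y'$ by Lemma \ref{lem4.1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3.6}]
Write $P=UX^\circ(S,q)$ and $P'=U'Y'$, where $Y'=X^\circ(S',q')$. Let $\beta=\beta(P)$ and $\beta'=\beta(P')$.

Suppose first that $\beta=1$, so that $P\simeq U$. The language $V=U'\Lambda(S',q')$ has the exponential type $\gamma(P')$. Lemma \ref{lem4.2}(i), applied to a copy of $V$ and a graph with a single loop, gives $V\preceq P'$. Also $U+V\simeq V$ by Theorem \ref{th3.5}(ii). Hence $P+P'\simeq P'$ by Lemma \ref{lem2.1}(i).

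Now let $\beta>1$. By Lemmas \ref{lem4.1} and \ref{lem2.1}(i), it suffices to show that $P\preceq P'$. If $\beta<\beta'$, this follows from Lemma \ref{lem4.2}(i), since $\gamma(U)\le\gamma(P)\le\gamma(P')$.

If $\beta=\beta'$, Lemma \ref{lem4.3} gives $P\preceq UY'$. When $\gamma(U)<(\beta,0)$, Lemma \ref{lem4.2}(ii) gives $UY'\preceq Y'\preceq P'$. When $\gamma(U)\ge(\beta,0)$, formula \eqref{eq3.1} and the inequality $\gamma(P)\le\gamma(P')$ imply $\gamma(U)\le\gamma(U')$. Then $U\preceq U'$ by Theorem \ref{th1}, and $UY'\preceq P'$ by Lemma \ref{lem2.1}(iii).
\end{proof}

\section{\bf Examples}

\begin{Exa}
The language $U=\{a,b,c\}^*$ is equivalent to $U+U$.
\end{Exa}

No finite table of prefix replacements achieves this on all long words, since a finite complete ternary prefix code has an odd number of elements. In the proof of Theorem \ref{th3.5}(ii), however, the role of $H$ can be played by $Uca^*$. Send $u$ in the first copy to $uc$. Send $u$ in the second copy to $ua$ if $u\in Uca^*$, and to itself otherwise. This is an automatic bijection onto $U$.

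\begin{Exa}
Consider the sets
$$
\begin{array}{ll}
L_1=\{0,1\}^\omega, & L_2=\{a,b\}^*\{0,1\}^\omega,\\
L_3=\{0,1,2\}^\omega, & L_4=\{a,b,c,d\}^*\{0,1\}^\omega,\\
L_5=L_3+L_4, & L_6=\{a,b,c,d\}^*\{0,1,2\}^\omega .
\end{array}
$$
They are pairwise inequivalent, and neither of $L_3,L_4$ injects automatically into the other.
\end{Exa}

For $L_1,L_2,L_3,L_4,L_6$, the list of Corollary \ref{cor3.7} has a single entry, namely
$$
((2,0),2),\quad((2,1),2),\quad((3,0),3),\quad((4,0),2),\quad((4,0),3)
$$
respectively. The list of $L_5$ consists of the entries of $L_3$ and $L_4$. Thus the comparability in Corollary \ref{cor3.8} fails for infinite words. The sets $L_5$ and $L_6$ have the same largest $\gamma$ and the same largest $\beta$, so these two quantities alone do not classify.

\medskip

A subset of $[0,1]^d$ is called \emph{$k$-automatic} if the base $k$ expansions of its points form a regular set, and a map is $k$-automatic if its graph is. These are the sets and maps in cubes that are definable in the real version of B\"uchi arithmetic \cite{BRW}. Our results apply to them once each point is represented by its lexicographically least expansion.

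\begin{Exa}
Let $\mathcal D\subset\{0,\dots,k-1\}^d$ and $\mathcal D'\subset\{0,\dots,k-1\}^{d'}$ each have at least two elements, and let $E=\frac1k(E+\mathcal D)$ and $E'=\frac1k(E'+\mathcal D')$ be the associated self-similar sets. There is a $k$-automatic bijection $E\to E'$ if and only if $\#\mathcal D=\#\mathcal D'$, that is, if and only if $\dim_HE=\dim_HE'$.
\end{Exa}

Indeed, the coding map $\mathcal D^\omega\to E$ is automatic and at most $2^d$-to-one. So $E\preceq\mathcal D^\omega\preceq2^dE$ by Lemma \ref{lem2.1}(ii), where $2^dE$ is the sum of $2^d$ copies. By Corollary \ref{cor3.4}, $E$ has the profile of $\mathcal D^\omega$, whose list is $((\#\mathcal D,0),\#\mathcal D)$. For instance, the four-corner Cantor set is in $4$-automatic bijection with $[0,1]$.

\section{\bf Remarks and open questions}

The bijections of Section 4 are in general discontinuous, since they depend on which edges occur infinitely often. For bi-Lipschitz maps between self-similar Cantor sets there are arithmetic obstructions beyond dimension \cite{FM}.

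\medskip
\noindent{\bf Q1.} What is the classification of closed regular sets up to automatic homeomorphism?
\medskip

Our proofs rely on Theorem \ref{th2.2}(i), which is a result about series in one variable. They do not extend directly to automata on trees.

\medskip
\noindent{\bf Q2.} Does either part of Theorem \ref{th3} hold for regular sets of finite trees?
\medskip

In Theorem \ref{th3}(ii) we made no attempt to control the size of the automata.

\medskip
\noindent{\bf Q3.} If two deterministic automata with $n$ states recognize automatically equivalent sets, how many states are needed to recognize a bijection between them?

\end{document}
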